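\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Tr}{\operatorname{Tr}}
\allowdisplaybreaks

\title[Eigenvalues of random matrix products]{Eigenvalues of products of random matrices under a double logarithmic moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y_1,Y_2,\ldots$ be i.i.d.\ invertible real or complex $d\times d$ matrices. Write $\sigma_p(n)$ and $\lambda_p(n)$ for the singular values and eigenvalues of $Y_n\cdots Y_1$, ordered by decreasing modulus, and put $\kappa=\log(\|Y_1\|\|Y_1^{-1}\|)$. Assuming an exponential moment, and strong irreducibility and contraction in every exterior power, Reddy showed that almost surely
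$$
\lim_{n\to\infty}\frac1{n^r}\log\frac{|\lambda_p(n)|}{\sigma_p(n)}=0\qquad\text{for all }r>0 .
$$
We prove this assuming only $\E\log(1+\kappa)<\infty$, with weaker irreducibility and no contraction hypothesis. If $\E\kappa<\infty$, the logarithm of the ratio is $O(\log n)$. With no hypothesis on the support, $\frac1n\log|\lambda_p(n)|$ converges almost surely to the Lyapunov exponent $\gamma_p$ whenever $\E\log^+\|Y_1\|$ and $\E\log(1+\kappa)$ are finite. The moment condition on $\kappa$ is optimal. For every increasing $\phi(s)=o(\log s)$ we construct $2\times2$ matrices of norm one, strongly irreducible and contracting, with $\E\phi(\kappa)<\infty$ and $\gamma_1$ finite, for which $\liminf\frac1n\log|\lambda_1(n)|=-\infty$ almost surely.
\end{abstract}

\maketitle

\section{Introduction}

The singular values of a product $S_n=Y_n\cdots Y_1$ of i.i.d.\ matrices grow at the rates given by the Lyapunov exponents as soon as $\E\log^+\|Y_1\|<\infty$ (see \cite{FK}, \cite{BL}). The conjecture that the moduli of the eigenvalues grow at the same rates goes back to \cite{GSO}. It was proved for strongly irreducible distributions with an exponential moment in \cite{Gui} and \cite[Chapter 14]{BQ}. Assuming an exponential moment, and strong irreducibility and contraction in all exterior powers, Reddy \cite{Reddy} obtained the finer relation
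\begin{equation}\label{eq:reddy}
\lim_{n\to\infty}\frac1{n^r}\log\frac{|\lambda_p(n)|}{\sigma_p(n)}=0\quad\text{almost surely, for all $r>0$ and $1\le p\le d$.}
\end{equation}

Later work has lowered the moment assumptions. Put $\kappa(M)=\log(\|M\|\|M^{-1}\|)$. Aoun and Sert \cite{AS} proved the conjecture, without irreducibility, when $\log^+\|Y_1^{\pm1}\|$ have finite second moments. Under first moments they proved convergence in $L^1$ and left the almost sure statement open. Aoun \cite{Aoun} proved the central limit theorem for eigenvalues under a second moment. For strongly irreducible and contracting distributions, P\'eneau \cite[Theorem 1.3]{Pen1} showed that
$$
\P\Big(\log\frac{\sigma_1(n)}{|\lambda_1(n)|}\ge t\Big)\le\sum_{k\ge1}Ce^{-\beta k}\,\P\big(\kappa(Y_1)>t/k\big).
$$
This gives an almost sure error $o(n^{1/q})$ when $\E\kappa(Y_1)^q<\infty$. Hence it gives the strong law under first moments, and \eqref{eq:reddy} when all polynomial moments are finite. In \cite{Pen2} he doubles the exponent $q$ for the related cancellation of norms. The closest almost sure rates are those of Choi \cite[Theorem B]{Choi} for countable groups with contracting isometries, a setting which includes countable non-elementary subgroups of $SL_2$. There the displacement and the translation length differ by $o(n^{1/2q})$ under a $q$-th moment, and by $O(\log n)$ under a first moment.

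In this paper we show that no polynomial moment is needed, and we find the threshold. Relation \eqref{eq:reddy} holds as soon as
\begin{equation}\label{eq:loglog}
\E\log\big(1+\kappa(Y_1)\big)<\infty .
\end{equation}
The error is $O(\log n)$ under a first moment, and $o((\log n)^{1/q})$ under a $q$-th moment with $q<1$. These results hold in every dimension and require no contraction (Theorem \ref{thm:main}). The conjecture itself holds for every distribution satisfying $\E\log^+\|Y_1\|<\infty$ and \eqref{eq:loglog} (Theorem \ref{thm:slln}), which in particular answers the question of \cite{AS}. In neither theorem can the logarithm in \eqref{eq:loglog} be replaced by a function of smaller order (Theorem \ref{thm:example}). Thus the almost sure form of the conjecture is false under the hypothesis $\E\log^+\|Y_1\|<\infty$ alone, although it remains true in probability.

The positive results come from an estimate without moment assumptions, which says that only the first $O(\log n)$ factors can separate the eigenvalues of $S_n$ from its singular values. The idea of bounding the discrepancy by an initial segment of the walk appears in Choi's proof \cite{Choi}. Our estimate is a relative of Gou\"ezel's pivoting method \cite{Gou} and of its adaptation to matrices in \cite{Pen1}. In place of pivotal times, we put the factors on a circle, delete badly aligned pairs, and count bracketings.

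Section \ref{sec:facts} fixes the terminology and lists the facts we quote from \cite{BL}. In Section \ref{sec:results} we prove the main estimate (Lemma \ref{lem:main}), then the three theorems, and finally a corollary for matrices with i.i.d.\ entries.

\section{Definitions and Facts}\label{sec:facts}

Let $\K$ be $\R$ or $\C$. Throughout, $Y_1,Y_2,\ldots$ are i.i.d.\ elements of $GL_d(\K)$ with distribution $\mu$, and $S_n=Y_n\cdots Y_1$. For a matrix $M$, let $\sigma_p(M)$ and $\lambda_p(M)$ be its singular values and eigenvalues in decreasing order of modulus, with $\sigma_p(M)=0$ when $p$ exceeds the size of $M$. We abbreviate $\sigma_p(n)=\sigma_p(S_n)$ and $\lambda_p(n)=\lambda_p(S_n)$. The norm is $\|M\|=\sigma_1(M)$.

\begin{definition}
For an invertible matrix $M$, set
$$
\kappa(M)=\log\big(\|M\|\|M^{-1}\|\big)\ge0,\qquad \Delta(M)=\log\frac{\sigma_1(M)}{|\lambda_1(M)|}\ge0 .
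$$
\end{definition}

We have $\kappa(MN)\le\kappa(M)+\kappa(N)$ and $\kappa(\wedge^pM)\le p\,\kappa(M)$. Restricting $M$ to an invariant subspace does not increase $\kappa$. Since $\|\wedge^pM\|=\sigma_1(M)\cdots\sigma_p(M)$ and $|\lambda_1(\wedge^pM)|=|\lambda_1(M)\cdots\lambda_p(M)|$,
\begin{equation}\label{eq:diff}
\log\frac{\sigma_p(M)}{|\lambda_p(M)|}=\Delta(\wedge^pM)-\Delta(\wedge^{p-1}M),\qquad\text{where }\wedge^0M=1 .
\end{equation}

The first fact is the Furstenberg--Kesten theorem \cite[Theorem I.4.1, Proposition III.5.6]{BL}.

\begin{fact}\label{fact:FK}
If $\E\log^+\|Y_1\|<\infty$, there are constants $\infty>\gamma_1\ge\cdots\ge\gamma_d\ge-\infty$, the \textbf{Lyapunov exponents}, such that $\frac1n\log\sigma_p(n)\to\gamma_p$ almost surely. Moreover
$$\gamma_1=\lim_n\tfrac1n\E\log\|S_n\|=\inf_n\tfrac1n\E\log\|S_n\|.$$
\end{fact}

\begin{definition}
Let $T_\mu$ be the closed subsemigroup of $GL_d(\K)$ generated by the support of $\mu$.
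\begin{itemize}
\item $T_\mu$ is \textbf{irreducible} if it preserves no nonzero proper subspace. It is \textbf{strongly irreducible} if it preserves no finite union of such subspaces.
\item The \textbf{index} of $T_\mu$ is the smallest rank of a limit of matrices $M/\|M\|$ with $M\in T_\mu$. If the index is one, $T_\mu$ is \textbf{contracting}.
\item $T_\mu$ is \textbf{$p$-admissible} if $\wedge^p\K^d$ is a direct sum of invariant subspaces, on each of which $\{\wedge^pM:M\in T_\mu\}$ is strongly irreducible.
\end{itemize}
\end{definition}

\begin{remark}
Every $T_\mu$ is $0$-admissible and $d$-admissible. The main theorem of \cite{Reddy} assumes that each exterior power is strongly irreducible and contracting, which implies $p$-admissibility for all $p$. Admissibility for all $p$ also holds if $\K^d$ is a direct sum of irreducible subspaces and the Zariski closure of $T_\mu$ is connected. Indeed, the exterior powers are then completely reducible by Chevalley's theorem, and a connected group cannot permute finitely many subspaces nontrivially. This covers Zariski dense semigroups of symplectic matrices, for which $\wedge^p\K^d$ is reducible when $2\le p\le d-2$.
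\end{remark}

The next fact involves no moment assumption. See Theorem 3.1, Proposition 3.2 and Lemma 3.3 in \cite[Chapter III]{BL}.

\begin{fact}\label{fact:limit}
Let $\K=\R$ and let $T_\mu$ be strongly irreducible with index $\iota$. Let $\Pi_n$ be the orthogonal projection onto the span of the first $\iota$ right singular vectors of $S_n$. Then:
\begin{itemize}
\item $\Pi_n$ converges almost surely to a random projection $\Pi$, and $\P(\Pi x=0)=0$ for each $x\neq0$;
\item $\sigma_{\iota+1}(n)/\sigma_1(n)\to0$ almost surely;
\item the semigroup associated with the distribution of $Y_1^*$ is also strongly irreducible with index $\iota$.
\end{itemize}
\end{fact}

The last fact is \cite[Theorem III.6.1]{BL}.

\begin{fact}\label{fact:gap}
Let $\K=\R$, $d\ge2$ and $\E\log^+\|Y_1\|<\infty$, and let $T_\mu$ be irreducible. Then $\gamma_1>\gamma_2$ exactly when $T_\mu$ is strongly irreducible and contracting.
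\end{fact}

We measure the alignment of factors in the following way.

\begin{definition}
Let $0<\delta\le1$. A triple $(s,A,s')$ of invertible matrices of the same size is \textbf{$\delta$-linked} if
$$
\sigma_2(s)\le\frac{\delta^2}{16}\|s\|,\qquad\sigma_2(s')\le\frac{\delta^2}{16}\|s'\|,\qquad\|sAs'\|\ge\delta\|s\|\|A\|\|s'\| .
$$
\end{definition}

\section{Lemmas and Theorems}\label{sec:results}

We begin with a cone argument of a standard kind (compare \cite{Ben}).

\begin{lemma}\label{lem:chain}
Suppose that $(s_l,A_l,s_{l+1})$ is a $\delta$-linked triple of real matrices for $1\le l\le h$, where $s_{h+1}=s_1$. Then $M=s_1A_1s_2A_2\cdots s_hA_h$ satisfies $|\lambda_1(M)|\ge(\delta/2)^h\|M\|$.
\end{lemma}

\begin{proof}
We may assume that all $s_l$ and $A_l$ have norm one, so that $\|M\|\le1$. By the singular value decomposition, $s_l=v_lw_l^*+E_l$, where $v_l,w_l$ are unit vectors, $\|E_l\|\le\delta^2/16$, and the range of $E_l$ is orthogonal to $v_l$. Then
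$$
|w_l^*A_lv_{l+1}|\ge\|s_lA_ls_{l+1}\|-\delta^2/8\ge7\delta/8 .
$$
Let $\mathcal C_l=\{v_l+y:\ y\perp v_l,\ \|y\|\le\delta/4\}$. For $x\in\mathcal C_{l+1}$ we have $s_lA_lx=\theta v_l+E_lA_lx$ with $\theta=w_l^*A_lx$, and
$$
|\theta|\ge7\delta/8-\delta/4\ge\delta/2,\qquad\|E_lA_lx\|\le\delta^2/8\le|\theta|\delta/4 .
$$
So $s_lA_lx\in\theta\,\mathcal C_l$. Iterating, $\|M^jv_1\|\ge(\delta/2)^{hj}$ for all $j$, and the spectral radius formula gives the claim.
\end{proof}

Two independent long products are likely to be linked, whatever lies between them.

\begin{lemma}\label{lem:link}
Let $\K=\R$ and let $T_\mu$ be strongly irreducible with index $\iota$. Write $\widetilde M=\wedge^\iota M$. There are $c,\delta\in(0,1]$ and an integer $L\ge1$ such that, for every $A\in T_\mu\cup\{I\}$,
\begin{enumerate}
\item[(i)] $\|\widetilde A\|\ge(c\|A\|)^\iota$;
\item[(ii)] if $s,s'$ are independent copies of $S_L$, then $(\widetilde s,\widetilde A,\widetilde s')$ is $\delta$-linked with probability at least $15/16$.
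\end{enumerate}
\end{lemma}

\begin{proof}
Let $c$ be the infimum of $\sigma_\iota(M)/\sigma_1(M)$ over $T_\mu$. If $c$ were zero, some limit of matrices $M/\|M\|$ would have rank less than $\iota$. So $c>0$, and (i) follows.

We claim that there is $\epsilon\in(0,1]$ such that, for all large $L$ and all unit vectors $x$,
\begin{equation}\label{eq:uniform}
\P\big(\|S_Lx\|<\epsilon\|S_L\|\big)\le1/64 .
\end{equation}
Otherwise there are $L_j\to\infty$, $\epsilon_j\to0$ and unit vectors $x_j\to x$ for which \eqref{eq:uniform} fails. But by Fact \ref{fact:limit}, almost surely
$$
\|S_{L_j}x_j\|/\|S_{L_j}\|\ge c\|\Pi_{L_j}x_j\|\longrightarrow c\|\Pi x\|>0,
$$
which is a contradiction. The matrix $S_L^*$ is distributed as $Y_L^*\cdots Y_1^*$, so after decreasing $\epsilon$ we have \eqref{eq:uniform} for $S_L^*$ as well.

Take $x$ along $Ax_0$, where $x_0$ is a unit vector with $\|Ax_0\|=\|A\|$. Then \eqref{eq:uniform} gives $\|sA\|\ge\epsilon\|s\|\|A\|$ outside an event of probability $1/64$. Conditionally on $s$, the same argument applied to $s'^*(sA)^*$ gives $\|sAs'\|\ge\epsilon\|sA\|\|s'\|$ outside an event of probability $1/64$. When both inequalities hold, (i) applied to $sAs'\in T_\mu$ gives
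$$
\|\widetilde s\widetilde A\widetilde s'\|\ge\delta\|\widetilde s\|\|\widetilde A\|\|\widetilde s'\|,\qquad\delta=(c\epsilon^2)^\iota .
$$
Finally,
$$
\frac{\sigma_2(\widetilde S_L)}{\sigma_1(\widetilde S_L)}=\frac{\sigma_{\iota+1}(L)}{\sigma_\iota(L)}\le\frac{\sigma_{\iota+1}(L)}{c\,\sigma_1(L)}\longrightarrow0
$$
almost surely. For $L$ large, each of the two remaining conditions therefore fails with probability at most $1/64$.
\end{proof}

The following lemma is the main estimate. Its threshold depends only on the first $m$ factors, however large $n$ is.

\begin{lemma}\label{lem:main}
Let $T_\mu\subset GL_d(\K)$ be strongly irreducible. There is a constant $C$ such that, for all $1\le m\le n$,
$$
\P\Big(\Delta(S_n)>Cm+\sum_{i=1}^m\kappa(Y_i)\Big)\le4e^{-m/C}.
$$
\end{lemma}

\begin{proof}
Suppose first that $\K=\R$, and keep the notation of Lemma \ref{lem:link}. We will bound the probability by $4\cdot2^{-m/L}$, so we may assume $m\ge2L$. Let $k=2\lfloor m/2L\rfloor$ and write
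$$
S_n=B\,t_1t_2\cdots t_k .
$$
Here $t_k,t_{k-1},\ldots,t_1$ are the products over the first $k$ consecutive blocks of $L$ factors, and $B=Y_n\cdots Y_{kL+1}$ (with $B=I$ if $n=kL$). These $k+1$ matrices are independent.

Place the indices $1,\ldots,k$ in order on an oriented circle. For $i\ne j$, let $]i,j[$ be the set of indices met strictly between $i$ and $j$ when going forward from $i$. Put
$$
A_{ij}=\begin{cases}t_{i+1}\cdots t_{j-1}&\text{if }i<j,\\ t_{i+1}\cdots t_k\,B\,t_1\cdots t_{j-1}&\text{if }i>j,\end{cases}
$$
empty products being $I$. Call the ordered pair $(i,j)$ \emph{bad} if $(\widetilde t_i,\widetilde A_{ij},\widetilde t_j)$ is not $\delta$-linked.

Start with all indices present. As long as there is a bad pair $(i,j)$ of present indices with no present index in $]i,j[$, delete both $i$ and $j$, choosing the pair by any fixed rule. Since $k$ is even, either all indices are deleted or at least two remain.

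\smallskip
\noindent\textbf{Step 1: all indices are deleted with probability at most $2^{-k}$.}
A complete deletion produces a set $\mathcal P$ of $k/2$ ordered pairs. We first show that $\mathcal P$ is determined by the set $J$ of its first coordinates.

Let $(i,j)\in\mathcal P$. Any index in $]i,j[$ belongs to a pair $(i',j')$ deleted earlier. At that time $i$ and $j$ were present, so the closed arc from $i'$ to $j'$ avoids them and hence lies inside $]i,j[$. Thus $]i,j[$ is a union of pairs of $\mathcal P$, each met with its first coordinate first. It follows that, going forward from $i$ and not counting $i$, the index $j$ is the first one at which we have met more non-members than members of $J$. So at most $2^k$ sets $\mathcal P$ are possible.

Fix a possible $\mathcal P$ and an order $(i_1,j_1),\ldots,(i_{k/2},j_{k/2})$ in which its pairs can be deleted. Let $\mathcal F_l$ be generated by $B$ and the blocks of the first $l$ pairs. The matrix $A_{i_lj_l}\in T_\mu\cup\{I\}$ is $\mathcal F_{l-1}$-measurable, and $t_{i_l},t_{j_l}$ are independent of each other and of $\mathcal F_{l-1}$. By Lemma \ref{lem:link}(ii), the event that $(i_l,j_l)$ is bad has conditional probability at most $1/16$ given $\mathcal F_{l-1}$. This event belongs to $\mathcal F_l$. Hence all pairs of $\mathcal P$ are bad with probability at most $16^{-k/2}$. Summing over $\mathcal P$ gives $2^{-k}$.

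\smallskip
\noindent\textbf{Step 2: if some indices remain, $\Delta(S_n)$ is small.}
Let $i_1<\cdots<i_h$ be the remaining indices. None of the pairs $(i_1,i_2),\ldots,(i_h,i_1)$ is bad. With $Q=t_{i_1}t_{i_1+1}\cdots t_k$ we have
$$
M:=QS_nQ^{-1}=t_{i_1}A_{i_1i_2}\,t_{i_2}A_{i_2i_3}\cdots t_{i_h}A_{i_hi_1}\in T_\mu .
$$
Lemma \ref{lem:chain} and Lemma \ref{lem:link}(i) give
$$
|\lambda_1(n)|^\iota\ge|\lambda_1(\widetilde M)|\ge(\delta/2)^k\|\widetilde M\|\ge(\delta/2)^k(c\|M\|)^\iota .
$$
Also $\|M\|\ge e^{-\kappa(Q)}\|S_n\|$, and $Q=S_j$ for some $j\le m$. Therefore
$$
\Delta(S_n)\le\log\frac1c+m\log\frac2\delta+\sum_{i=1}^m\kappa(Y_i).
$$
As $2^{-k}\le4\cdot2^{-m/L}$, the real case is proved.

\smallskip
For $\K=\C$, multiply the $Y_i$ by independent uniform scalars of modulus one, and regard them as elements of $GL_{2d}(\R)$. This changes neither $\Delta(S_n)$ nor $\kappa(Y_i)$. A finite union of real subspaces preserved by the new semigroup is preserved by all unit scalars. By connectedness of the circle, each maximal member of the union is then a complex subspace. So the new semigroup is strongly irreducible over $\R$, and the real case applies.
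\end{proof}

We can now compare every eigenvalue with the corresponding singular value.

\begin{theorem}\label{thm:main}
Let $1\le p\le d$ and let $T_\mu$ be $(p-1)$-admissible and $p$-admissible. Put $D_n=\big|\log(|\lambda_p(n)|/\sigma_p(n))\big|$. There is a constant $C$ such that, for all $1\le m\le n$,
\begin{equation}\label{eq:tail}
\P\Big(D_n>C\sum_{i=1}^m\big(1+\kappa(Y_i)\big)\Big)\le Ce^{-m/C}.
\end{equation}
Consequently the following hold with probability one.
\begin{enumerate}
\item[(i)] If $\E\log(1+\kappa(Y_1))<\infty$, then $D_n/n^r\to0$ for every $r>0$.
\item[(ii)] If $\E\kappa(Y_1)^q<\infty$ for some $0<q<1$, then $D_n/(\log n)^{1/q}\to0$.
\item[(iii)] If $\E\kappa(Y_1)<\infty$, then $\limsup_nD_n/\log n\le2C^2(1+\E\kappa(Y_1))$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $j\in\{p-1,p\}$, and write $\wedge^j\K^d=\bigoplus_lW_l$ with each $W_l$ invariant and strongly irreducible. The spectral radius of $\wedge^jS_n$ is the largest spectral radius of its restrictions to the $W_l$. Its norm is at most a constant $C_0$ times the largest norm of these restrictions. Hence
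$$
\Delta(\wedge^jS_n)\le\log C_0+\max_l\Delta(\wedge^jS_n|_{W_l}).
$$
Moreover $\kappa(\wedge^jY_i|_{W_l})\le d\,\kappa(Y_i)$. Applying Lemma \ref{lem:main} to each restriction and using \eqref{eq:diff}, we obtain \eqref{eq:tail}.

Take $m_n=\lceil2C\log n\rceil$ in \eqref{eq:tail}. By the Borel--Cantelli lemma, almost surely
$$
D_n\le C\sum_{i=1}^{m_n}\big(1+\kappa(Y_i)\big)\quad\text{for all large }n .
$$
Under the hypothesis of (i), $\log(1+\kappa(Y_i))/i\to0$ almost surely, so the sum is $e^{o(m_n)}=n^{o(1)}$. Under that of (ii), the sum is $o(m_n^{1/q})$ by the Marcinkiewicz--Zygmund law. Part (iii) follows from the strong law of large numbers.
\end{proof}

\begin{remark}
The order $\log n$ in (iii) is attained. Let $Y_n=K_n\operatorname{diag}(2,1/2)$, where the $K_n$ are independent uniform rotations of the plane. Given $S_{n-1}$, the norm $\|S_n\|$ is fixed, and $\Tr S_n=\varrho\cos(\theta-\theta_0)$ with $\theta$ uniform and $0\le\varrho\le2\|S_n\|$. So $|\Tr S_n|\le2\|S_n\|/n$ with conditional probability at least $2/(\pi n)$. By L\'evy's extension of the Borel--Cantelli lemma, this happens infinitely often. Now $|\lambda_1(n)|\le|\Tr S_n|+1$, and $\gamma_1>0$ by Fact \ref{fact:gap}. Hence $\limsup\Delta(S_n)/\log n\ge1$ almost surely.
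\end{remark}

\begin{remark}
Irreducibility alone does not give (i); compare \cite[Example 4.2]{Aoun}. Let $Y_1$ be uniform on
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&2\\1/2&0\end{smallmatrix}\right)$.
For odd $n$ we have $|\lambda_1(n)|=1$, while $\log\sigma_1(n)$ is typically of order $\sqrt n$.
\end{remark}

At the linear scale, no assumption on the support is needed. In the proof below we use the first Lyapunov gap as in \cite{AS}, and the reduction to diagonal blocks goes back to \cite{FKi} and \cite{Hen}. When $\log^+\|Y_1^{\pm1}\|$ are both integrable, one could also conclude by combining this reduction with \cite{Pen1}.

\begin{theorem}\label{thm:slln}
Let $\mu$ be any distribution on $GL_d(\K)$ with $\E\log^+\|Y_1\|<\infty$. Then, for all $1\le p\le d$,
$$
\frac1n\log|\lambda_p(n)|\longrightarrow\gamma_p
$$
in probability. The convergence is almost sure if $\E\log(1+\kappa(Y_1))<\infty$, and in particular if $\E\log^+\log^+\|Y_1^{-1}\|<\infty$.
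\end{theorem}

\begin{proof}
It suffices to treat $p=1$. Indeed, the hypotheses pass to exterior powers, so the case $p=1$ gives
$$\tfrac1n\log|\lambda_1(n)\cdots\lambda_p(n)|\to\gamma_1+\cdots+\gamma_p .$$
If this sum is finite, we subtract the same statement for $p-1$. If it is not, then $\gamma_p=-\infty$, and we use $|\lambda_p(n)|^p\le|\lambda_1(n)\cdots\lambda_p(n)|$.

Regarding complex matrices as real ones, we may take $\K=\R$. Since $|\lambda_1(n)|\le\sigma_1(n)$, we need only a lower bound, and we may assume $\gamma_1>-\infty$. Let $s$ be the number of exponents equal to $\gamma_1$, and put $Z_i=\wedge^sY_i$. The first exponent of $(Z_i)$ is $s\gamma_1$. The second, if there is one, is $(s-1)\gamma_1+\gamma_{s+1}<s\gamma_1$.

Choose an orthonormal basis adapted to a maximal chain of invariant subspaces. In this basis the $Z_i$ are block upper triangular, with irreducible diagonal blocks. Let $G_\epsilon$ be the block diagonal matrix whose $j$-th block is $\epsilon^jI$. Conjugation does not change exponents, so Fact \ref{fact:FK} gives
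$$
s\gamma_1\le\tfrac1n\E\log\|G_\epsilon^{-1}Z_n\cdots Z_1G_\epsilon\|\quad\text{for all }n\text{ and }0<\epsilon\le1 .
$$
As $\epsilon\to0$, the matrix on the right tends to the block diagonal part of $Z_n\cdots Z_1$, and its norm is at most a constant times $\|Z_n\cdots Z_1\|$. Apply the reverse Fatou lemma and then let $n\to\infty$. We find that some diagonal block $(Z_i')$ has first exponent at least $s\gamma_1$.

The matrix $S_n'=Z_n'\cdots Z_1'$ is a submatrix of $Z_n\cdots Z_1$, so its singular values are at most the corresponding ones of $Z_n\cdots Z_1$. Therefore the first exponent of $(Z_i')$ equals $s\gamma_1$, and the second, if there is one, is smaller. By Fact \ref{fact:gap}, this block is strongly irreducible (trivially so if it has size one). Also $\kappa(Z_i')\le\kappa(Z_i)\le s\,\kappa(Y_i)$.

By Lemma \ref{lem:main}, the sequence $\Delta(S_n')$ is tight, so $\Delta(S_n')/n\to0$ in probability. Under \eqref{eq:loglog} this convergence is almost sure, by Theorem \ref{thm:main}(i). The theorem now follows from
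$$
s\log|\lambda_1(n)|\ge\log|\lambda_1(Z_n\cdots Z_1)|\ge\log|\lambda_1(S_n')|=\log\|S_n'\|-\Delta(S_n').
$$
The last assertion holds because $\kappa(M)\le\log^+\|M\|+\log^+\|M^{-1}\|$.
\end{proof}

To show that \eqref{eq:loglog} is optimal, we work in a Schottky group of infinite rank. The next lemma is the classical ping-pong construction. For $g\in SL_2(\R)$ put $\Lambda(g)=\log\|g\|$. This function is nonnegative and subadditive, and $\Lambda(g^{-1})=\Lambda(g)$.

\begin{lemma}\label{lem:schottky}
There are symmetric matrices $h_0,h_1,\ldots\in SL_2(\R)$ with $\Lambda(h_i)\ge1$, no two of which share an eigenline, that freely generate a free group and have the following property. For each $j$ there is a constant $C_j$ such that
$$
\Lambda(gg')\ge\Lambda(g)+\Lambda(g')-C_j
$$
whenever $g,g'$ are reduced words in $h_0^{\pm1},\ldots,h_j^{\pm1}$ whose concatenation is reduced.
\end{lemma}

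\begin{proof}
Let $h_i$ have eigenvalues $\tau_i\ge e$ and $\tau_i^{-1}$ on the lines of angles $2^{-i}$ and $2^{-i}+\pi/2$. For $x=h_i^{\pm1}$, let $I_x$ be the set of lines within angle $2^{-i-3}$ of the expanding line of $x$. These closed arcs are pairwise disjoint. Take $\tau_i$ so large that $x$ strictly lengthens every vector whose direction is outside $I_{x^{-1}}$, and maps that direction into $I_x$.

A nonempty reduced word $g$ ending in $x$ then strictly lengthens every vector with direction outside $I_{x^{-1}}$. So $g\ne I$, and the most contracted direction $u$ of $g$ lies in $I_{x^{-1}}$. Let $g'$ begin with a letter $y\ne x^{-1}$. Applying the same remark to $g'^{-1}$, we find a unit vector $v$ with direction in $I_y$ and $\|g'^{-1}v\|=1/\|g'\|$. Hence
$$
\|gg'\|\ge\|gv\|\|g'\|\ge\|g\|\|g'\|\sin\angle(u,v).
$$
This angle is bounded below, since only finitely many arcs are involved for a given $j$.
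\end{proof}

\begin{theorem}\label{thm:example}
Let $\phi:[0,\infty)\to[0,\infty)$ be nondecreasing, with $\phi(s)=o(\log s)$ as $s\to\infty$. There is a distribution $\mu$ on $GL_2(\R)$ such that $T_\mu$ is strongly irreducible and contracting, $\|Y_1\|=1$, $\E\phi(\kappa(Y_1))<\infty$, and with probability one
$$
\liminf_{n\to\infty}\frac1n\log|\lambda_1(n)|=-\infty<\gamma_1=\lim_{n\to\infty}\frac1n\log\sigma_1(n).
$$
\end{theorem}

The idea is to create, at each of a sequence of scales $R$, a huge cancellation in certain words of length $R+2$. These words are too rare to have much effect on $\gamma_1$. However, the first $R$ factors are likely to contain a part of such a word, and that part receives a new chance of completion at every $n$ when the product is read cyclically.

\begin{proof}
Let $F_k$ be the group generated by $h_0,\ldots,h_{2k+1}$. Put $\hat g=g/\|g\|$, so that $\kappa(\hat g)=2\Lambda(g)$. We construct finitely supported distributions $\nu_k$ on $F_k$, together with homomorphisms $\chi_k:F_k\to\R$ equal to $1$ on the support of $\nu_k$. Let $\mu_k$ be the image of $\nu_k$ under $g\mapsto\hat g$, and let $\Gamma_k\in(-\infty,0]$ be its first exponent. We start with $\nu_0$ uniform on $\{h_0,h_1\}$.

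\smallskip
\noindent\textbf{Step 1: the measure $\nu_k$.}
Call the elements of the support of $\nu_{k-1}$ \emph{old}. Let $N$ be their number, and let $\Lambda_0$ be the largest value of $\Lambda$ on them. Put $a=h_{2k}$, $z=h_{2k+1}$ and $C=C_{2k+1}$. Let $R$ be a large integer. In Steps 1--3, asymptotic notation refers to $R\to\infty$ with $k$ and $\nu_{k-1}$ fixed.

Let $\mathcal W\subset F_{k-1}$ be the set of products of $R$ old elements, and set
$$
\alpha=\frac kR,\qquad\omega=(2N)^{-R},\qquad\beta=\omega\,\#\mathcal W\le2^{-R},\qquad H=\Big\lceil\frac{\sqrt R}{\omega}\Big\rceil,\qquad t=kH .
$$
The \emph{new} elements are $A=a^t$ and $B_W=W^{-1}a^{-t}z$ for $W\in\mathcal W$. They are distinct, none of them is old, and $AWB_W=z$. Define
$$
\nu_k=(1-\alpha-\beta)\nu_{k-1}+\alpha\,\delta_A+\omega\sum_{W\in\mathcal W}\delta_{B_W},
$$
and extend $\chi_{k-1}$ by $\chi_k(a)=1/t$ and $\chi_k(z)=R+2$. Every new element $g$ has $\Lambda(g)\le e^{O(R)}$, so
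\begin{equation}\label{eq:moment}
\sum_{g\text{ new}}\nu_k(g)\,\phi(\kappa(\hat g))\le(\alpha+\beta)\,o(R)=o(1).
\end{equation}
In the next two steps, $g_1,g_2,\ldots$ are i.i.d.\ with distribution $\nu_k$, and $Y_i=\hat g_i$.

\smallskip
\noindent\textbf{Step 2: the exponent decreases by at most $o(1)$.}
Write
$$g_n\cdots g_1=V_mZ_m\cdots V_1Z_1V_0,$$
where the $Z_j$ are the new factors and the $V_j$ are the products over the possibly empty runs of old factors. Say that a \emph{match} occurs at $Z_j$ if $Z_{j+1}=A$ and $Z_j=B_W$ with $W=V_j$. Applying $\chi_k$ shows that the run $V_j$ then has length exactly $R$. So a match occurs at a given position with probability at most $\alpha\omega$.

Cut the product into pieces as follows. The factor $V_0$ is one piece. If $Z_j=A$, cut $V_jZ_j$ into $V_j$ and $a^t$. If $Z_j=B_W$, cut it into $V_jW^{-1}$, $a^{-t}$ and $z$. In the first case the values of $\Lambda$ on the pieces add up to $\Lambda(V_j)+\Lambda(Z_j)$. In the second, by subadditivity, they add up to at least $\Lambda(V_j)+\Lambda(Z_j)-2R\Lambda_0$.

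For each match, remove the three consecutive pieces $a^t,\ I,\ a^{-t}$, and write the remaining pieces as reduced words. Their concatenation is reduced, for three reasons:
\begin{itemize}
\item any two pieces from $F_{k-1}$ are separated by a piece $a^{\pm t}$ or $z$;
\item the letter $z^{-1}$ does not occur;
\item a piece $a^{-t}$ is always followed by $z$, and can be directly preceded by $a^t$ only at a match.
\end{itemize}
There are at most $3m+1$ pieces. Let $m_B$ be the number of factors of the form $B_W$, and let $m_*$ be the number of matches. Lemma \ref{lem:schottky} gives
$$
\Lambda(g_n\cdots g_1)\ge\sum_{j=0}^m\Lambda(V_j)+\sum_{j=1}^m\Lambda(Z_j)-3Cm-2R\Lambda_0m_B-2t\Lambda(a)m_* .
$$
Subtract $\sum_i\Lambda(g_i)$ from both sides. If $U_j$ denotes the product of the $Y_i$ over the run $V_j$, we get
$$
\log\|S_n\|\ge\sum_{j=0}^m\log\|U_j\|-3Cm-2R\Lambda_0m_B-2t\Lambda(a)m_* .
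$$
Given the positions of the new factors, the old ones are i.i.d.\ with distribution $\nu_{k-1}$. By Fact \ref{fact:FK}, the conditional mean of $\log\|U_j\|$ is at least $\Gamma_{k-1}$ times the length of the run. Since $\Gamma_{k-1}\le0$, taking expectations and dividing by $n$ yields
\begin{equation}\label{eq:exponent}
\Gamma_k\ge\Gamma_{k-1}-3C(\alpha+\beta)-2R\Lambda_0\beta-2\Lambda(a)\,t\alpha\omega=\Gamma_{k-1}-o(1),
\end{equation}
because $t\alpha\omega\le k^2(\sqrt R+1)/R$.

\smallskip
\noindent\textbf{Step 3: the spectral radius collapses by time $H$.}
Let $\mathcal E_k$ be the event that $|\lambda_1(n)|\le e^{-(k-1)n}$ for some $1\le n\le H$. We show that
\begin{equation}\label{eq:collapse}
\P(\mathcal E_k)\ge1-e^{-k}-o(1).
\end{equation}
With probability at least $1-(1-\alpha)^R-R\beta\ge1-e^{-k}-o(1)$, there is $0\le j<R$ such that $g_1,\ldots,g_j$ are old and $g_{j+1}=A$. Condition on $j$ and on $g_1,\ldots,g_{j+1}$. For $R<i\le H-R$, let $E_i$ be the event that $g_{i+1},\ldots,g_{i+R-j}$ are old and
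$$
g_i=B_W,\quad\text{where }W=(g_j\cdots g_1)(g_{i+R-j}\cdots g_{i+1})\in\mathcal W .
$$
Its conditional probability is $\omega(1-\alpha-\beta)^{R-j}\ge\omega(e^{-k}-o(1))$. The events $E_i$ and $E_{i'}$ are disjoint if $0<|i-i'|\le R-j$, and independent if $|i-i'|>R-j$. So the number of these events that occur has variance at most its mean. The mean is at least $(H-2R)\,\omega\,(e^{-k}-o(1))$, which tends to infinity. By Chebyshev's inequality, some $E_i$ occurs with conditional probability $1-o(1)$, uniformly in the conditioning.

On $E_i$, take $n=i+R-j\le H$. Then $g_n\cdots g_1$ is conjugate to
$$
g_{j+1}(g_j\cdots g_1)(g_n\cdots g_{i+1})\,g_i\,(g_{i-1}\cdots g_{j+2})=z\,g_{i-1}\cdots g_{j+2}.
$$
Divide by $\prod_{l\le n}\|g_l\|$, in which every factor is at least one. For large $R$ we obtain
$$
|\lambda_1(n)|\le\|z\|/\|A\|\le\|z\|e^{-kH}\le e^{-(k-1)n}.
$$
This proves \eqref{eq:collapse}.

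\smallskip
\noindent\textbf{Step 4: the limit.}
We now attach the index $k$ to the parameters of stage $k$, and set $H_0=1$. Choose $R_k$ so large that the terms $o(1)$ in \eqref{eq:moment}, \eqref{eq:exponent} and \eqref{eq:collapse} are at most $2^{-k}$, and that
$$
H_k\ge H_{k-1},\qquad\alpha_k+\beta_k\le4^{-k}/H_{k-1}.
$$
Then $\mu_k$ converges in total variation to a distribution $\mu$ on matrices of norm one, and the distance from $\mu_k$ to $\mu$ is at most $4^{-k}/H_k$. By \eqref{eq:moment}, $\E_\mu\phi(\kappa(Y_1))<\infty$.

Since $\prod_k(1-\alpha_k-\beta_k)>0$, the semigroup $T_\mu$ contains $\hat h_0$ and $\hat h_1$. The powers of $\hat h_0$ converge to a matrix of rank one, so $T_\mu$ is contracting. A finite invariant set of lines would consist of common eigenlines of $h_0$ and $h_1$, so $T_\mu$ is strongly irreducible.

By \eqref{eq:exponent}, $\Gamma_k\ge\Gamma_0-1$ for all $k$. Hence, for fixed $n$ and $K>0$,
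$$
\E_\mu\max(\log\|S_n\|,-K)=\lim_{k\to\infty}\E_{\mu_k}\max(\log\|S_n\|,-K)\ge n(\Gamma_0-1).
$$
Letting $K\to\infty$ and then $n\to\infty$ shows that $\gamma_1\ge\Gamma_0-1>-\infty$.

Finally, $\mathcal E_k$ depends only on $Y_1,\ldots,Y_{H_k}$, so $\P_\mu(\mathcal E_k)\ge1-e^{-k}-2^{-k}-4^{-k}$. Almost surely, all but finitely many $\mathcal E_k$ occur, and therefore $\inf_n\frac1n\log|\lambda_1(n)|=-\infty$. Every term of this sequence is finite, so its lower limit is $-\infty$.
\end{proof}

We end with matrices whose entries are i.i.d. In \cite{Reddy}, relation \eqref{eq:reddy} is proved for real entries $\xi$ whose support contains an open set and for which $\E|\xi|^\tau$ and $\sup_a\E|\xi-a|^{-\tau}$ are finite for some $\tau>0$.

\begin{corollary}
Let the entries of $Y_1$ be independent copies of a $\K$-valued random variable $\xi$ without atoms. Suppose that
$$
\E\,\psi(|\xi|)<\infty\quad\text{and}\quad\sup_{a\in\K}\E\,\psi\big(|\xi-a|^{-1}\big)<\infty .
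$$
If this holds with $\psi(x)=\log(1+\log^+x)$, then \eqref{eq:reddy} holds. If it holds with $\psi(x)=\log^+x$, then $\log(|\lambda_p(n)|/\sigma_p(n))=O(\log n)$ almost surely, for all $1\le p\le d$.
\end{corollary}

\begin{proof}
As $\xi$ has no atoms, all minors of $Y_1$ are almost surely nonzero. The support of $\xi$ is infinite, so the support of $\mu$ is Zariski dense in $GL_d(\K)$. A finite union of subspaces of $\wedge^p\K^d$ preserved by $T_\mu$ is therefore preserved by $SL_d(\K)$. This group is connected and acts irreducibly on $\wedge^p\K^d$, so $T_\mu$ is $p$-admissible for every $p$.

By Cramer's rule, $(Y_1^{-1})_{ij}=((Y_1)_{ji}-a)^{-1}$, where $a$ is a function of the other entries. Hence $\E\,\psi(|(Y_1^{-1})_{ij}|)<\infty$. Moreover
$$
\kappa(Y_1)\le2\log d+\sum_{i,j}\log^+|(Y_1)_{ij}|+\sum_{i,j}\log^+|(Y_1^{-1})_{ij}| .
$$
Since $x\mapsto\log(1+x)$ is subadditive, the first choice of $\psi$ gives the hypothesis of Theorem \ref{thm:main}(i). The second choice gives that of Theorem \ref{thm:main}(iii).
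\end{proof}

\end{document}
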